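\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{mainprop}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem 2A}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{On endomorphisms of projective bundles of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a projective bundle with an endomorphism of degree $>1$ on the fibers becomes the projectivization of a sum of line bundles on a finite \'etale covering of the base. The rank and the smooth complex projective base are arbitrary, and we find the optimal bound for the degree of a Galois covering with this property. We then give a necessary and sufficient condition for such an endomorphism to exist. Over a toric base, we determine all projective bundles with a non-invertible surjective endomorphism.
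\end{abstract}

Let $B$ be a smooth complex projective variety and let $p:X\to B$ be a $\p^r$-bundle, $r\geq 1$, locally trivial in the \'etale topology. All endomorphisms of varieties will be assumed surjective. We study the problem posed by Amerik in \cite{A}:

\medskip

{\it Which projective bundles $X$ have an endomorphism of degree greater than one?}

\medskip

Every endomorphism of $X$ is finite and has a power $f$ which lies over an endomorphism $g$ of $B$, meaning that $p\circ f=g\circ p$. (The argument in the introduction of \cite{A} works for every $r$; see also \cite[Lemma 6.2]{LS}.) Such an $f$ amounts to a morphism $X\to g^*X$ over $B$. On the fibers it is given by forms of some degree $m$, which we call the {\it fiber degree}, so that $\deg f=m^r\deg g$. We say that $X$ {\it splits} if it is the projectivization of a direct sum of line bundles.

The main theorem of \cite{A} settles the case $g=id$: an endomorphism with $m>1$ exists exactly when $X$ becomes trivial after a finite base change. For arbitrary $g$, one expects that $m>1$ forces some kind of splitting. For $X=\p(E)$ with $E$ of rank two, Amerik obtained a splitting after a finite base change, and showed that it can be taken \'etale if $E$ is semistable. Amerik and Kuznetsova \cite{AK} proved the splitting in any rank when $B$ is simply connected and $H^1(B,L)=0$ for all line bundles $L$, and raised the problem of proving it for toric $B$. Other known cases concern certain $\p^1$-bundles over surfaces \cite[Theorem 6.4]{MZZ}, bundles of degree zero on an elliptic curve \cite{NZ}, and the tangent and cotangent bundles of toric varieties, with $g$ a toric morphism \cite{GNZ}.

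Our first result has no hypothesis on the rank, the base or $g$. All coverings are taken to be connected, and a subscript denotes base change. Let $J(n)$ be Jordan's constant: the least integer such that every finite subgroup of $GL(n,\C)$ has an abelian normal subgroup of index at most $J(n)$.

\begin{theorem}
Let $X$ and $Y$ be $\p^r$-bundles over $B$, and let $\phi:X\to Y$ be a morphism over $B$ of fiber degree $m\geq 2$.

1) There are a finite \'etale covering $B'\to B$ and line bundles $L_0,\dots,L_r$ on $B'$ such that
$$X_{B'}\cong\p(L_0\oplus\dots\oplus L_r),\qquad Y_{B'}\cong\p(L_0^m\oplus\dots\oplus L_r^m).$$

2) Both $X$ and $Y$ split on a Galois \'etale covering of degree at most $J(r+1)$. This bound is optimal for every $r$, even when $Y=X$.
\end{theorem}

For instance, $J(2)=60$, and $J(n)=(n+1)!$ for $n\geq 71$ \cite{C}.

Splitting does not suffice for the existence of an endomorphism. To say what else is needed, write $\mu(L,E)$ for the largest $k$ such that $L^{\oplus k}$ is a direct summand of the vector bundle $E$, where $L$ is a line bundle. For vector bundles $E$, $F$ of the same rank on $B$, write $E\preceq_m F$ if
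$$\mu(L,E_{B'})\leq\mu(L^m,F_{B'})$$
for every finite \'etale covering $B'\to B$ and every line bundle $L$ on $B'$.

\begin{theorem}
Let $X=\p(E)$ and let $g$ be an endomorphism of $B$. Then $X$ has an endomorphism of fiber degree greater than one over some power of $g$ if and only if $X$ splits on a finite \'etale covering of $B$ and
$$E\preceq_m (g^k)^*E\otimes N$$
for some $k\geq 1$, $m\geq 2$ and some line bundle $N$ on $B$.
\end{theorem}

We shall see that $E\preceq_m F$ comes down to finitely many inequalities between dimensions of invariants of finite groups. A remark in Section 2 covers the bundles which are not of the form $\p(E)$. In the following two situations the answer is simpler. The first extends the theorem of \cite{A} from the identity to all automorphisms of $B$, among other maps.

\begin{mainprop}
1) Suppose that $X$ has an endomorphism of fiber degree $m$ over $g$, and that $m$ does not divide $\deg g$. Then $X$ is trivial on a finite \'etale covering of $B$.

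2) Let $B$ be simply connected. Then $X$ has an endomorphism of fiber degree greater than one over some power of $g$ if and only if $X\cong\p(\OO\oplus L_1\oplus\dots\oplus L_r)$ and, for some $k\geq1$ and $m\geq2$, we have $(g^k)^*L_i\cong L_i^m$ for all $i$.
\end{mainprop}

In particular, if $B$ has no endomorphism of degree greater than one, then $X$ has one exactly when it becomes trivial after a finite base change.

There remain the endomorphisms of fiber degree one, which were left aside in \cite{A}. They correspond to isomorphisms $X\cong g^*X$. Thus $\p(E)$ has an endomorphism of degree greater than one if and only if either the condition of Theorem 2 holds for some $g$, or $X\cong g^*X$ for some $g$ with $\deg g>1$. The second alternative imposes nothing in the directions where $g$ is invertible, as one sees from $X_1\times\p^1\to B_1\times\p^1$. We do not make it explicit for all $B$ and $g$, but we do so for two large classes of maps $g$, and for all toric $B$.

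\begin{theorem}
Suppose that one of the following holds:

(i) all eigenvalues of $g^*$ on $NS(B)\otimes\C$ have modulus greater than one;

(ii) none of these eigenvalues is an algebraic unit, and $1$ is not an eigenvalue of $g^*$ on $H^4(B,\Q)$.

Then $X$ has an endomorphism of fiber degree one over $g$ if and only if $X$ is the flat bundle given by a representation $\rho:\pi_1(B)\to PGL(r+1)$ such that $\rho\circ g_*$ is conjugate to $\rho$.
\end{theorem}

Condition (i) says that $g$ is int-amplified \cite{M}. It holds for all polarized $g$, hence for all non-invertible $g$ if $B$ has Picard number one. Condition (ii) holds, for example, for all non-invertible endomorphisms of a simple abelian variety.

The first part of the next statement solves the problem of Amerik and Kuznetsova.

\begin{mainprop}
Let $B$ be a smooth projective toric variety.

1) $X$ has an endomorphism of fiber degree greater than one if and only if it splits.

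2) $X$ has an endomorphism of degree greater than one if and only if either it splits, or $B=B_1\times B_2$ with $B_1,B_2$ toric, $\dim B_2>0$, and $X\cong X_1\times B_2$ for a projective bundle $X_1$ over $B_1$.
\end{mainprop}

The starting point of the proofs is due to Amerik: the restrictions of $\phi$ to the fibers define a constant map from $B$ to an affine quotient. The difficulty lies in the non-closed orbits. In \cite{A} and \cite{AK} they are studied through the Hilbert--Mumford criterion, which produces subbundles but no complements. We use Luna's slice theorem to pass to the closed orbit, and show that the identity component of its stabilizer is a torus.

We use $\p(E)$ for the bundle of lines in $E$.

\section{Proof of Theorem 1}

Call a homogeneous polynomial map $u$ between two vector spaces {\it finite} if $u^{-1}(0)=\{0\}$. The dimension of the source is then at most that of the target, and $u$ is surjective if the two are equal. Fix vector spaces $V$, $W$ of dimension $r+1$.

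\begin{proposition}\label{stab}
Let $u:V\to W$ be finite of degree $m\geq2$, and suppose that the group
$$S=\{(a,c)\in GL(V)\times GL(W):\ c\circ u=u\circ a\}$$
is reductive. Then its identity component is a torus. If the weights of this torus on $V$ are $\chi_0,\dots,\chi_r$, then its weights on $W$ are $\chi_0^m,\dots,\chi_r^m$.
\end{proposition}

This follows from two lemmas. For one-parameter subgroups, the first is essentially contained in \cite[Section 2]{AK}.

\begin{lemma}\label{weights}
Let a torus act linearly on $V$ and $W$, and let $u:V\to W$ be equivariant and finite of degree $m$. Then the weights on $W$ are the $m$-th powers of the weights on $V$, with the same multiplicities.
\end{lemma}

\begin{proof}
By homogeneity, $u$ maps the weight space $V_\chi$ to $W_{\chi^m}$. Hence $\dim V_\chi\leq\dim W_{\chi^m}$. Distinct characters of a torus have distinct $m$-th powers, and $\dim V=\dim W$. So all these inequalities are equalities, and $W$ has no other weights.
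\end{proof}

\begin{lemma}\label{sl2}
Let $SL(2)$ act linearly on $V$ and $W$, and let $u:V\to W$ be equivariant and finite of degree $m\geq2$. Then both actions are trivial.
\end{lemma}

\begin{proof}
Let $v_k$, $w_k$ be the multiplicities in $V$, $W$ of the weight $k\in\Z$ of the diagonal torus. By Lemma \ref{weights}, $w_0=v_0$ and $w_1=0$. Let $U$ be the group of upper unitriangular matrices. Each irreducible representation has a one-dimensional space of $U$-invariants, and has exactly one of the weights $0$ and $1$. Since $u$ maps $V^U$ to $W^U$, we get
$$v_0+v_1=\dim V^U\leq\dim W^U=w_0+w_1=v_0.$$
So $v_1=0$, and all weights of $V$ are even. Then all weights of $W$ are divisible by $2m\geq4$. But a non-trivial irreducible representation has the weight $1$ or the weight $2$. Thus $W$ is trivial, and so is $V$ by Lemma \ref{weights}.
\end{proof}

A connected reductive group which is not a torus receives a non-trivial homomorphism from $SL(2)$. Proposition \ref{stab} is therefore proved.

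\medskip

We need the following consequence of Luna's \'etale slice theorem (\cite[III.1]{L}; see also \cite[\S6]{PV}). Let a reductive group $G$ act on an affine variety $R$, and let $R_0$ be a fiber of the quotient map $R\to R/\!/G$. Let $z$ be a point of the unique closed orbit in $R_0$. Then its stabilizer $G_z$ is reductive (Matsushima), and $R_0$ is $G$-isomorphic to $G\times_{G_z}R_1$ for some affine $G_z$-scheme $R_1$. In particular, there is a $G$-equivariant morphism $R_0\to G/G_z$.

\begin{lemma}\label{reduction}
Let $P\to B$ be a principal $G$-bundle and let $s:P\to R$ be a morphism with $s(xa)=a^{-1}s(x)$ for $a\in G$. Then the structure group of $P$ reduces to $G_z$ for some $z\in R$ such that $G_z$ is reductive.
\end{lemma}

\begin{proof}
The composition $P\to R/\!/G$ factors through $B$. It is constant, since $B$ is projective and $R/\!/G$ is affine. So $s$ takes values in one fiber $R_0$, and we obtain an equivariant morphism $P\to G/G_z$. The inverse image of the base point is the required principal $G_z$-bundle.
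\end{proof}

The bound on the degree will come from the next lemma.

\begin{lemma}\label{jordan}
Let $S\subset GL(n,\C)$ be an algebraic subgroup whose identity component $T$ is a torus. Then $S$ has a diagonalizable normal subgroup $A\supset T$ of index at most $J=J(n)$.
\end{lemma}

\begin{proof}
There is a finite subgroup $\Phi$ with $S=\Phi T$ \cite[Lemme 5.11]{BS}. Write $T[k]$ for the $k$-torsion of $T$, and choose $k$ such that distinct weights of $T$ on $\C^n$ remain distinct on $T[k]$. The finite group $\Phi\cdot T[k\cdot J!]$ has an abelian normal subgroup $A_0$ of index at most $J$. This subgroup contains all $J!$-th powers, hence contains $T[k]$. So $A_0$ preserves the weight spaces of $T$, that is, it commutes with $T$. The group $A=A_0T$ is abelian and normal in $S$, of index at most $J$. Its elements are semisimple, because each has a power in $T$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
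Let $R$ be the space of morphisms $\p(V)\to\p(W)$ given by forms of degree $m$. It is the complement of the resultant hypersurface in $\p(S^mV^*\otimes W)$, so it is affine. The group $G=PGL(V)\times PGL(W)$ acts on it. Let $P$ be the principal $G$-bundle whose fiber over $b\in B$ consists of the pairs of isomorphisms $i:\p(V)\to X_b$, $j:\p(W)\to Y_b$. Apply Lemma \ref{reduction} to
$$s(i,j)=j^{-1}\circ\phi_b\circ i.$$
We obtain a finite map $u:V\to W$ of degree $m$, such that the stabilizer $H$ of $[u]\in R$ is reductive, and a reduction $P_H$ of $P$ to $H$.

The group $S$ of Proposition \ref{stab} maps onto $H$, with kernel $\C^*=\{(t,t^m)\}$. So $S$ is reductive, and its identity component $T$ is a torus. Since $u$ is surjective, the projection $S\to GL(V)$ is injective.

Let $A\supset T$ be any diagonalizable normal subgroup of $S$, and let $B'$ be a connected component of $P_H/(A/\C^*)$. This is a Galois \'etale covering of $B$, of degree at most $[S:A]$, over which $P_H$ reduces to $A/\C^*$. Any weight of $A$ on $V$ is a retraction of $A$ onto $\C^*$, so $A\cong\C^*\times(A/\C^*)$. Our reduction therefore lifts to a principal $A$-bundle $Q$ on $B'$, and
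$$X_{B'}\cong\p(Q\times_AV),\qquad Y_{B'}\cong\p(Q\times_AW).$$
Both bundles split, because $V$ and $W$ are sums of characters of $A$. Taking $A=T$, we get 1) from Proposition \ref{stab}. Taking $A$ as in Lemma \ref{jordan}, we get the bound in 2).

To see that the bound is attained, choose a finite group $\Gamma\subset GL(V)$ with no abelian normal subgroup of index less than $J(r+1)$. Choose a curve $B$ with a surjection $\pi_1(B)\to\Gamma$, and let $E$ be the associated flat vector bundle. By \cite[Theorem 1]{A}, $X=\p(E)$ has an endomorphism over $B$ of fiber degree greater than one. Suppose that $X$ splits on a Galois \'etale covering $B'$, and let $\Gamma'$ be the image of $\pi_1(B')$ in $\Gamma$. As $E$ is trivial on a finite covering, $\End(E_{B'})=\End_{\Gamma'}(V)$. This algebra contains $r+1$ non-zero orthogonal idempotents, so $\Gamma'$ is abelian. It is also normal, whence $\deg(B'/B)\geq[\Gamma:\Gamma']\geq J(r+1)$.
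\end{proof}

\begin{proof}[Proof of Proposition 3]
Let $X$ have an endomorphism of fiber degree $m\geq2$ over $g$. Apply Theorem 1 with $Y=g^*X$, and twist so that $L_0=\OO$. If $B'$ has degree $e$, replace it by the covering given by the intersection of the kernels of all homomorphisms from $\pi_1(B)$ to the symmetric group on $e$ letters. This subgroup has finite index, and is mapped into itself by every endomorphism of $\pi_1(B)$. So $g$ now lifts to an endomorphism $g'$ of $B'$, of the same degree $d$.

We have $\p(\bigoplus g'^*L_i)\cong\p(\bigoplus L_i^m)$. By the Krull--Schmidt theorem, $g'^*L_i\cong L_{\sigma(i)}^m\otimes N$ for a permutation $\sigma$ and a line bundle $N$. Let $k$ be the order of $\sigma$, and put $h=g'^k$. Then $h^*L_i\cong L_i^{m^k}\otimes N_k$ for some $N_k$, and $N_k$ is trivial because $L_0$ is. Thus
\begin{equation}\label{eigen}
h^*L_i\cong L_i^{m^k}\quad\mbox{for all }i.
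\end{equation}
This proves the necessity in 2), since there $B'=B$. For the sufficiency, use the morphism $X\to(g^k)^*X$ which raises the coordinates to the $m$-th power.

For 1), recall that $h_*h^*=d^k$ on cohomology. If $m^k$ were an eigenvalue of $h^*$ on $H^j(B',\Q)$, then $(d/m)^k$ would be an eigenvalue of the integral operator $h_*$, and $m$ would divide $d$. So it is not an eigenvalue. Taking $j=2$ and using (\ref{eigen}), we see that a power of $L_i$ lies in $\Pic^0(B')$. Taking $j=1$, we see that $h^*-m^k$ is an isogeny of $\Pic^0(B')$. Hence the $L_i$ are torsion, and they become trivial on a further \'etale covering.
\end{proof}

\section{Proof of Theorem 2}

Let $E$, $F$ be vector bundles of the same rank. By a {\it finite map of degree $m$} from $E$ to $F$ we mean a section of $S^mE^*\otimes F$ which is finite on every fiber. A morphism $\p(E)\to\p(F)$ over $B$ of fiber degree $m$ pulls $\OO(1)$ back to $\OO(m)\otimes p^*N$ for some line bundle $N$. So such morphisms are precisely those induced by finite maps $E\to F\otimes N$ of degree $m$.

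We begin with two lemmas on direct summands, over any smooth projective variety. Let $L$ be a line bundle. A morphism $s:L\to E$ fails to be a split injection exactly when $\ell\circ s=0$ for all $\ell:E\to L$. Such morphisms form a subspace of $\Hom(L,E)$, and we denote the quotient by $I(L,E)$. Its dimension is the rank of the composition pairing $\Hom(E,L)\times\Hom(L,E)\to\C$. Choosing dual bases, we see that
$$\dim I(L,E)=\mu(L,E).$$
The space $I(L,E)$ is additive in $E$, and $I(L,L')=0$ for a line bundle $L'\not\cong L$.

\begin{lemma}\label{descent}
If $\pi$ is a Galois \'etale covering with group $K$, then $I(L,E)=I(\pi^*L,\pi^*E)^K$.
\end{lemma}

\begin{proof}
The space $\Hom(L,E)=\Hom(\pi^*L,\pi^*E)^K$ maps onto $I(\pi^*L,\pi^*E)^K$, because taking invariants is exact. Moreover $s$ has a retraction if and only if $\pi^*s$ has one, since a retraction of $\pi^*s$ can be averaged over $K$.
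\end{proof}

\begin{lemma}\label{split}
Let $u:E\to F$ be a finite map of degree $m$. If $s:L\to E$ is a split injection, then so is the induced morphism $u(s):L^m\to F$.
\end{lemma}

\begin{proof}
After tensoring $E$ with $L^{-1}$ and $F$ with $L^{-m}$, we may assume that $L=\OO$. Let $\ell$ be a linear form on $E$ with $\ell(s)=1$. As a morphism between the smooth total spaces, $u$ is finite and surjective, hence flat, say of degree $D$. The function $\ell$ is a root of its characteristic polynomial, whose coefficients are regular functions on $F$. The homogeneous part of degree $D$ of this relation reads
$$\ell^D+\sum_{1\leq i\leq D/m}(b_i\circ u)\,\ell^{D-mi}=0,\qquad b_i\in H^0(S^iF^*).$$
Evaluating on $s$, we find an $i\geq1$ such that the constant $b_i(u(s))$ is not zero. The differential of $b_i$ along the fibers, taken at $u(s)$, is a linear form on $F$. By Euler's formula, its value on $u(s)$ is $i\,b_i(u(s))\neq0$. A multiple of it is the required retraction.
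\end{proof}

Suppose now that $E$ splits on a finite \'etale covering of $B$. Then we can fix a Galois \'etale covering $\tilde B\to B$, with group $\Gamma$, such that $\tilde E=E_{\tilde B}$ is a sum of line bundles, any two of which are either isomorphic or have a ratio of infinite order. Indeed, a torsion line bundle is killed by a cyclic \'etale covering. On the other hand, taking norms shows that a line bundle of infinite order keeps this property under finite surjective pull-backs.

Let $\Lambda$ be the set of isomorphism classes of line bundle summands of $\tilde E$; we fix a representative of each class. The group $\Gamma$ permutes $\Lambda$. For $\lambda\in\Lambda$, let $\Theta_\lambda$ be the group of automorphisms of the total space of $\lambda$ which are linear on the fibers and cover an element of $\Gamma$. It is a central extension
$$1\to\C^*\to\Theta_\lambda\to\Gamma_\lambda\to1$$
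of the stabilizer of $\lambda$, and in particular it is reductive. Given $m\geq1$ and a bundle $F$ on $B$ of the same rank as $E$, put
$$V_\lambda=I(\lambda,\tilde E),\qquad W_\lambda=I(\lambda^m,\tilde F).$$
These are representations of $\Theta_\lambda$, on which $t\in\C^*$ acts by $t^{-1}$ and $t^{-m}$ respectively.

We shall deduce Theorem 2 from a more precise statement. Together with Theorem 1, it decides for each $m\geq2$ whether there is a finite map of degree $m$ between two given bundles.

\begin{theoremA}
With this notation, consider the conditions:

(a) there is a finite map $E\to F$ of degree $m$;

(b) for every $\lambda\in\Lambda$ there is a finite $\Theta_\lambda$-equivariant map $V_\lambda\to W_\lambda$ of degree $m$;

(c) $E\preceq_mF$;

(d) $\dim V_\lambda^K\leq\dim W_\lambda^K$ for every $\lambda\in\Lambda$ and every subgroup $K\subset\Theta_\lambda$ with $K\cap\C^*=\{1\}$.

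Then (a)$\Leftrightarrow$(b)$\Rightarrow$(c)$\Leftrightarrow$(d). If $m\geq|\Gamma|-1$, all four conditions are equivalent. Moreover, (c) implies $g^*E\preceq_mg^*F$ for every endomorphism $g$ of $B$.
\end{theoremA}

There are only finitely many groups $K$ in (d), since two liftings of a subgroup of $\Gamma_\lambda$ differ by a character. The proof needs two more lemmas. The first makes the splitting compatible with $\Gamma$; it applies in particular to $F=E$, $m=1$.

\begin{lemma}\label{decomp}
Suppose that $\dim V_\lambda\leq\dim W_\lambda$ for all $\lambda\in\Lambda$. Then $\tilde F=\bigoplus_{\lambda\in\Lambda}F_\lambda$, where $\gamma F_\lambda=F_{\gamma\lambda}$ for $\gamma\in\Gamma$, and $F_\lambda$ is $\Theta_\lambda$-equivariantly isomorphic to $\lambda^m\otimes W_\lambda$.
\end{lemma}

\begin{proof}
For one $\lambda$ in each $\Gamma$-orbit, lift $W_\lambda$ to a $\Theta_\lambda$-stable subspace of $\Hom(\lambda^m,\tilde F)$. The evaluation map $\lambda^m\otimes W_\lambda\to\tilde F$ is a split injection, and its image $F_\lambda$ is $\Gamma_\lambda$-stable. Define $F_{\gamma\lambda}=\gamma F_\lambda$.

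Choose a retraction onto each $F_\lambda$. The composition
$$\bigoplus F_\lambda\to\tilde F\to\bigoplus F_\lambda$$
has identities as its diagonal blocks. The bundles $\lambda^m$ are pairwise non-isomorphic, so the relation $\Hom(\lambda^m,\lambda'^m)\neq0$ is a partial order on $\Lambda$. The composition is therefore triangular, hence invertible. Finally, $\sum\dim W_\lambda\geq\sum\dim V_\lambda$, and the last sum is the rank of $F$. So the first arrow is an isomorphism.
\end{proof}

The second lemma is a general position argument, of a kind familiar for equivariant maps.

\begin{lemma}\label{general}
Let $\Theta$ be a central extension of a group of order $e$ by $\C^*$. Let $V$, $W$ be representations of $\Theta$ on which $t\in\C^*$ acts by $t^{-1}$ and $t^{-m}$, where $m\geq\max(1,e-1)$. Suppose that $\dim V^K\leq\dim W^K$ for all subgroups $K$ with $K\cap\C^*=\{1\}$. Then there is a finite equivariant map $V\to W$ of degree $m$.
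\end{lemma}

\begin{proof}
Let $C=(S^mV^*\otimes W)^\Theta$. Let $v\neq0$ be a vector of $V$, with stabilizer $K$. Then $K\cap\C^*=\{1\}$, and the stabilizer of $[v]\in\p(V)$ is $K\C^*$.

We claim that the evaluation at $v$ maps $C$ onto $W^K$. The orbit of $[v]$ has at most $m+1$ points. So there is a product $h$ of $m$ linear forms with $h(v)=1$ which vanishes at the other points of this orbit. For $w\in W^K$, put
$$u(x)=\sum_{\theta\in\Theta/\C^*}h(\theta^{-1}x)\,\theta w.$$
Each term depends only on the class of $\theta$. We have $u\in C$ and $u(v)=|K|w$, which proves the claim.

The points $[v]$ with a given group $K$ form a locally closed set of dimension at most $\dim V^K-1$. Vanishing at one of them imposes $\dim W^K$ independent linear conditions on $C$. Hence the maps vanishing at some point of this set form a constructible subset of $C$ of positive codimension. As there are finitely many $K$, a general element of $C$ is finite.
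\end{proof}

\begin{proof}[Proof of Theorem 2A]
(a)$\Rightarrow$(b). Let $u:E\to F$ be finite of degree $m$. Lift $V_\lambda$ to a $\Theta_\lambda$-stable subspace of $\Hom(\lambda,\tilde E)$, and send $s$ to the class of $u(s)$ in $W_\lambda$. This map is equivariant and homogeneous of degree $m$. It is finite by Lemma \ref{split}.

(b)$\Rightarrow$(a). Condition (b) gives $\dim V_\lambda\leq\dim W_\lambda$. So Lemma \ref{decomp} yields decompositions $\tilde E=\bigoplus E_\lambda$ and $\tilde F=\bigoplus F_\lambda$. For one $\lambda$ in each orbit, take $u_\lambda$ as in (b). The formula $x\otimes v\mapsto x^m\otimes u_\lambda(v)$ defines a finite $\Gamma_\lambda$-equivariant map $E_\lambda\to F_\lambda$. Transport it by $\Gamma$ to the rest of the orbit. The direct sum of all these maps is a finite $\Gamma$-equivariant map $\tilde E\to\tilde F$, and it descends to $B$.

(b)$\Rightarrow$(d). Restrict the map to the $K$-invariants. Conversely, (d)$\Rightarrow$(b) for $m\geq|\Gamma|-1$, by Lemma \ref{general}.

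(c)$\Rightarrow$(d). The group $K$ acts freely on $\tilde B$, and $L=\lambda/K$ is a line bundle on the \'etale covering $B'=\tilde B/K$ of $B$. By Lemma \ref{descent}, $\dim V_\lambda^K=\mu(L,E_{B'})$ and $\dim W_\lambda^K=\mu(L^m,F_{B'})$.

Finally, assume (d). We prove that
\begin{equation}\label{pull}
\mu(L,h^*E)\leq\mu(L^m,h^*F)
\end{equation}
for every finite surjective morphism $h:B_1\to B$ from a smooth variety and every line bundle $L$ on $B_1$. This gives both (c) and the last assertion of the theorem.

Let $\tilde B_1$ be a connected component of $B_1\times_B\tilde B$. It is a Galois \'etale covering of $B_1$ with a group $K_0\subset\Gamma$, and the projection $\tilde h:\tilde B_1\to\tilde B$ is finite, surjective and $K_0$-equivariant. By (d) for $K=\{1\}$ and Lemma \ref{decomp},
$$\tilde h^*\tilde E\cong\bigoplus\tilde h^*\lambda\otimes V_\lambda,\qquad \tilde h^*\tilde F\cong\bigoplus\tilde h^*\lambda^m\otimes W_\lambda.$$
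The bundles $\tilde h^*\lambda^m$ are pairwise non-isomorphic, by the choice of $\tilde B$. So pull-back identifies $V_\lambda$ with $I(\tilde h^*\lambda,\tilde h^*\tilde E)$, and $W_\lambda$ with $I(\tilde h^*\lambda^m,\tilde h^*\tilde F)$.

We may assume that $L$ is a summand of $h^*E$. Its pull-back to $\tilde B_1$ is then isomorphic to $\tilde h^*\lambda$ for a unique $\lambda\in\Lambda$. By uniqueness, $K_0\subset\Gamma_\lambda$. For $\gamma\in K_0$, the liftings of $\gamma$ to $\lambda$ correspond bijectively to its liftings to $\tilde h^*\lambda$, since both sets are $\C^*$-torsors. Thus the action of $K_0$ on $\tilde h^*\lambda$ defined by $L$ comes from a subgroup $K\subset\Theta_\lambda$ which maps isomorphically onto $K_0$. By Lemma \ref{descent}, the two sides of (\ref{pull}) are $\dim V_\lambda^K$ and $\dim W_\lambda^K$, and we apply (d).
\end{proof}

\begin{proof}[Proof of Theorem 2]
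An endomorphism of fiber degree $m\geq2$ over $g^k$ gives a finite map $E\to(g^k)^*E\otimes N$ of degree $m$. So the conditions are necessary, by Theorems 1 and 2A.

Conversely, assume that they hold, and replace $g$ by $g^k$. Two properties follow directly from the definition: $E\preceq_aF$ implies $E\otimes M\preceq_aF\otimes M^a$ for every line bundle $M$, and $E\preceq_aF\preceq_bF'$ implies $E\preceq_{ab}F'$. By the last assertion of Theorem 2A,
$$(g^j)^*E\preceq_m(g^{j+1})^*E\otimes(g^j)^*N$$
for all $j\geq0$. By induction, $E\preceq_{m^j}(g^j)^*E\otimes N_j$ for suitable line bundles $N_j$. The group $\Gamma$ depends only on $E$, so we can choose $j\geq1$ with $m^j\geq|\Gamma|-1$. Theorem 2A then provides a morphism $X\to(g^j)^*X$ of fiber degree $m^j$, that is, an endomorphism of $X$ over $g^j$.
\end{proof}

\begin{remark}
The condition of Theorem 2 cannot be checked on $\tilde B$ while forgetting $\Gamma$. Let $M$ be a line bundle of order two on a curve $C$, let $B=C\times\p^1$, and let $g(c,z)=(c,z^2)$. For $E=M\oplus\OO(1)$, the condition requires
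$$M^m\oplus\OO(m)\cong(M\oplus\OO(2^k))\otimes N.$$
This forces $m=2^k$, $N=\OO$ and $M=\OO$, which is false. Yet an endomorphism of fiber degree two exists on the double covering which kills $M$. For $E=\OO\oplus M\oplus\OO(1)$, such an endomorphism exists already over $B$: it is given by $(x,y,w)\mapsto(x^2+y^2,xy,w^2)$.

Some lower bound on $m$ is needed for (c)$\Rightarrow$(a). Let $E$ be a flat bundle of rank three whose monodromy is the Heisenberg group of order $27$ and exponent $3$, in its standard representation. Then $E\preceq_3\OO^{\oplus3}$. But the invariant cubics are spanned by $x^3+y^3+z^3$ and $xyz$, so (b) fails.
\end{remark}

\begin{remark}
An arbitrary $\p^r$-bundle is the projectivization of a vector bundle $E$ twisted by a $2$-cocycle $\alpha$ with values in $\OO^*$. Theorem 2 holds in this setting, with $L$ twisted by $\alpha$ and with $N$ twisted so that $F=(g^k)^*E\otimes N$ is twisted by $\alpha^m$. The proof is the same. Indeed, $S^mE^*\otimes F$, $E\otimes L^{-1}$, $F\otimes L^{-m}$ and the ratios of elements of $\Lambda$ are ordinary bundles, and $\Theta_\lambda$ can be defined as the group of pairs formed by $\gamma\in\Gamma$ and an isomorphism $\gamma^*\lambda\cong\lambda$.
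\end{remark}

\section{Proof of Theorem 4}

Let $\A$ be the bundle of matrix algebras associated with $X$. If $X=\p(E)$, this is the bundle of endomorphisms of $E$. It is self-dual, so $c_1(\A)=0$ in rational cohomology. An isomorphism $X\cong g^*X$ gives an isomorphism of algebras $\A\cong g^*\A$.

\begin{lemma}\label{nef}
Suppose that $\A\cong g^*\A$. Let $H$ be an ample class on $B$, and let $Z\subset B$ be a smooth subvariety such that the numerical classes $((g^*)^{-k}H)|_Z$ tend to zero as $k\to\infty$. Then $\A|_Z$ is nef.
\end{lemma}

\begin{proof}
Let $q:\p(\A^*)\to B$ be the projection and let $\xi$ be the class of $\OO(1)$. Our isomorphism gives a finite endomorphism of $\p(\A^*)$ over $g$ which fixes $\xi$. So for a real divisor class $D$ on $B$, the class $\xi+q^*D$ is nef if and only if $\xi+q^*g^*D$ is nef. Choose $c>0$ such that $\xi+c\,q^*H$ is nef. Then all the classes $\xi+c\,q^*(g^*)^{-k}H$ are nef. Restricting them to $q^{-1}(Z)$ and passing to the limit, we find that $\xi$ is nef there.
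\end{proof}

\begin{lemma}\label{semistable}
Suppose that $\A\cong g^*\A$, and that no eigenvalue of $g^*$ on $NS(B)\otimes\C$ is an algebraic unit. Then $\A$ is slope semistable with respect to every ample class.
\end{lemma}

\begin{proof}
Let $N^1$ be $NS(B)$ modulo torsion. The map $g^*$ is injective on $N^1$, so it is an automorphism of the lattice $\bigcap_k(g^*)^kN^1$. Its eigenvalues there are units, so this lattice is zero.

For a rational ample class $H$, let $\A_H\subset\A$ be the part of positive slopes of the Harder--Narasimhan filtration. This filtration commutes with finite flat pull-back in characteristic zero \cite[Lemma 3.2.2]{HL}. Each class $H_k=(g^*)^{-k}H$ is ample, and so $\A_H\cong(g^k)^*\A_{H_k}$. Hence $c_1(\A_H)$ lies in $(g^*)^kN^1$ for all $k$, and it vanishes. Thus $\A_H=0$. Since $\A$ has degree zero, it is semistable.
\end{proof}

We now use the following case of Simpson's correspondence \cite[Section 3]{S}. On a smooth projective variety, a slope semistable vector bundle with $c_1=c_2=0$ in rational cohomology carries a canonical flat holomorphic connection. These connections are compatible with tensor products and pull-backs, and all morphisms between such bundles are horizontal. This applies to nef bundles with $c_1=0$, since they are successive extensions of unitary flat bundles \cite[Theorem 1.18]{DPS}.

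When it applies to $\A$, the multiplication $\A\otimes\A\to\A$ is horizontal. The monodromy $\rho$ then takes values in the automorphism group $PGL(r+1)$ of the matrix algebra, and $X$ is the flat bundle given by $\rho$.

\begin{proof}[Proof of Theorem 4]
Suppose that $X\cong g^*X$. In case (i), $\A$ is nef by Lemma \ref{nef} with $Z=B$. In case (ii), $\A$ is semistable by Lemma \ref{semistable}, and $c_2(\A)=0$ because this class is fixed by $g^*$. In both cases $X$ is given by the monodromy $\rho$ of the canonical connection. The isomorphism of algebras $\A\cong g^*\A$ is horizontal, so $\rho\circ g_*$ is conjugate to $\rho$.

Conversely, if $X$ is given by $\rho$, then $g^*X$ is given by $\rho\circ g_*$, and conjugate representations give isomorphic bundles.
\end{proof}

In the last proof we decompose a toric base according to the eigenvalues of $g^*$. For toric morphisms $g$, a decomposition of this kind appears in \cite[Section 2]{GNZ}; see also \cite[Section 5]{N}.

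\begin{proof}[Proof of Proposition 5]
The variety $B$ is simply connected and has trivial Brauer group, so $X=\p(E)$. The $m$-th power map of the torus extends to an endomorphism of $B$ which pulls every line bundle $L$ back to $L^m$. Thus 1) follows from Proposition 3. The conditions in 2) are sufficient, by 1) and by the existence of these endomorphisms on $B_2$.

It remains to obtain a product decomposition when $X\cong g^*X$ and $\deg g>1$. Let $H_j$ be the primitive generators of the finitely many extremal rays of the nef cone of $B$. The map $g^*$ permutes these rays. Passing to a power, we may assume that $g^*H_j=q_jH_j$ with positive integers $q_j$. Put $n=\dim B$. If $H_{j_1}\cdots H_{j_n}\neq0$, then $q_{j_1}\cdots q_{j_n}=\deg g$.

Let $M$ be the character lattice and let $P_j\subset M\otimes\R$ be a polytope of $H_j$. For each $j$, choose a basis of the linear space parallel to $P_j$, and give its vectors the label $q_j$. The resulting family of vectors spans $M\otimes\R$, because $\sum H_j$ is ample. Intersection numbers of nef classes are mixed volumes \cite[Section 5.4]{F}, and $n$ polytopes containing linearly independent segments have positive mixed volume. Therefore, for every basis taken from our family, the product of the labels is $\deg g$.

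Let $U_1$ be the span of the vectors with label $1$, and $U_2$ the span of the others. We have $U_2\neq0$, since $\deg g>1$. We claim that $U_1\cap U_2=0$. Otherwise some minimal dependent subfamily contains a vector $x$ with label $1$ and a vector $y$ with a larger label. Remove $x$ from it and complete the rest to a basis taken from the family. Replacing $y$ by $x$ gives another basis, with a smaller product of labels. This is a contradiction.

Put $D_1=\sum_{q_j=1}H_j$ and $D_2=\sum_{q_j>1}H_j$. The polytope of the ample class $H=D_1+D_2$ is the product of the polytopes of $D_1$ and $D_2$, which are parallel to $U_1$ and $U_2$. As $B$ is smooth, the primitive edge vectors at a vertex form a basis of $M$. Each of them lies in $U_1$ or in $U_2$, so $M=(M\cap U_1)\oplus(M\cap U_2)$. Consequently $B=B_1\times B_2$, with $\dim B_2>0$, and $D_1$ is pulled back from $B_1$.

The classes $(g^*)^{-k}H$ tend to $D_1$, which vanishes on each $Z=\{b\}\times B_2$. By Lemma \ref{nef}, $\A|_Z$ is nef. So $X|_Z$ is flat, and it is trivial because $Z$ is simply connected. Thus $E|_Z\cong L^{\oplus(r+1)}$, where $L$ does not depend on $b$, since $\Pic(B_2)$ is discrete and torsion-free. The bundle $E\otimes L^{-1}$ is trivial on all fibers of $B\to B_1$. By cohomology and base change it is pulled back from $B_1$, and so $X\cong X_1\times B_2$.
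\end{proof}

\end{document}
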